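\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\sat}{sat}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Near-Linearity of Saturation for Intersecting Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is maximal intersecting if every two of its edges meet, while every $k$-set that is not an edge is disjoint from some edge. The least number of edges in such a hypergraph, $m(k)$, is the saturation number of two disjoint edges. The problem of estimating it goes back to Meyer in 1974. The best previous upper bounds known to us are about $k^2/2$ for special values of $k$, and $k^5$ in general. We show that $m(k)=O(k\log k)$ for all $k$. Since $m(k)\geq 3k$ for $k\geq4$, this determines the exponent in Meyer's problem: $m(k)=k^{1+o(1)}$. We also extend this to larger matchings.
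\end{abstract}

\section{Introduction}

A $k$-uniform hypergraph $H$ is {\em $F$-saturated} if it has no copy of the hypergraph $F$, but a copy appears whenever a new $k$-edge is added. The {\em saturation number} $\sat_k(n,F)$ is the least number of edges in such a hypergraph on $n$ vertices. It was determined for complete graphs by Erd\H{o}s, Hajnal, and Moon \cite{EHM}, and Pikhurko \cite{P} proved that it is always $O(n^{k-1})$. Bounds of this kind treat the uniformity as a constant. In this paper we study the dependence on the uniformity, which is already difficult when $F$ has two edges.

Let $M_s$ denote the hypergraph consisting of $s$ disjoint $k$-edges. A hypergraph with no $M_2$ is {\em intersecting}. It is {\em maximal intersecting} if no further $k$-set, possibly containing new vertices, can be added without losing this property. Write $m(k)$ for the least number of edges in a maximal intersecting $k$-uniform hypergraph. Then $m(k)=\sat_k(n,M_2)$ whenever $n$ is large in terms of $k$.

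The lines of a projective plane of order $k-1$ form a maximal intersecting hypergraph, and Meyer \cite{M} conjectured that $m(k)\geq k^2-k+1$. F\"uredi \cite{F} disproved this with examples having $3k^2/4$ edges. Boros, F\"uredi, and Kahn \cite{BFK} lowered the bound to $(1/2+o(1))k^2$ for infinitely many $k$, and Blokhuis \cite{B87} proved that $m(k)\leq k^5$ for every $k$. In the other direction, Dow, Drake, F\"uredi, and Larson \cite{DDFL} showed that $m(k)\geq 3k$ for $k\geq 4$. To our knowledge it has remained open whether $m(k)=o(k^2)$ along any infinite sequence, and whether $m(k)=O(k^2)$ for all $k$.

More is known about a related problem of Erd\H{o}s and Lov\'asz \cite{EL}, which asks only for an intersecting hypergraph whose edges cannot all be met by $k-1$ vertices. Kahn showed that $O(k\log k)$ random lines of a projective plane have this property \cite{K92}, and later found examples with $O(k)$ edges \cite{K94}. These results do not bound $m(k)$. For instance, every remaining line of the plane can be added to a set of random lines.

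We state our construction in the form that English, Gerbner, Methuku, and Tait \cite{EGMT} used for Berge saturation. They start from a sparse hypergraph that avoids the forbidden family, and show that it leaves so little room that any greedy completion is small. We modify the random lines so that they have this property. This also allows us to prescribe the size of the completion.

\begin{theorem}\label{theorem main}
There is a constant $C$ such that for all sufficiently large $k$ and every integer $m$ with $Ck\log k\leq m\leq k^{1.01}$, there is a maximal intersecting $k$-uniform hypergraph with exactly $m$ edges. In particular,
\[
m(k)=O(k\log k).
\]
\end{theorem}

Thus $m(k)=k^{1+o(1)}$. We do not determine whether the logarithmic factor is necessary.

\subsection{Definitions, notation, and organization}

Logarithms are natural, $k$ is assumed to be sufficiently large, and all implied constants are absolute. We fix
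\[
\eta=10^{-3}\qquad\text{and}\qquad \eps=10^{-5}.
\]
Baker, Harman, and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Hence we can fix a prime $p$ such that
\[
k=p+1-t,\qquad\text{where } 2\leq t\leq p^{0.53}.
\]

{\em Points} and {\em lines} are those of the projective plane over $\mathbb{F}_p$. There are $N=p^2+p+1$ of each. For a set $Q$ of points, $U(Q)$ denotes the set of lines disjoint from $Q$. We call $Q$ {\em nearly blocking} if $|U(Q)|\leq\eps p^2$. A collection of $j\leq p$ disjoint pairs of points is {\em completable} if its union becomes nearly blocking after adding at most $p-j$ points.

A {\em transversal} of a hypergraph is a set of vertices that meets every edge. A $k$-set can be added to an intersecting hypergraph precisely when it contains a transversal.

\vspace{2mm}

\textbf{Organization of the paper:} Section \ref{section proof} contains the proof of Theorem \ref{theorem main}. In Section \ref{section matchings} we pass from $M_2$ to $M_s$ and state the question that remains.

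\section{Proof of Theorem \ref{theorem main}}\label{section proof}

\subsection{Proof Sketch}

We begin with a set $\cL$ of $O(p\log p)$ random lines and enlarge it to a set $\cL^+$ of $m$ lines. On each line of $\cL^+$ we choose $t$ pairs of points and glue each pair into one vertex. Two points lie on only one line, so the lines of $\cL^+$ now have $k$ vertices, while all other lines still have $p+1$ vertices and are too large to be added. Our starting hypergraph consists of the lines of $\cL$.

To control its completion we must find all of its transversals of size at most $k$. Any such transversal comes from a nearly blocking set. If it uses few glued vertices, then this set has at most $1.1p$ points. A stability theorem shows that it contains most of a line, and a local argument shows that it contains the whole line. The main difficulty is a transversal with many glued vertices, which may represent almost $2p$ points. We rule these out by showing that completable collections of pairs are so rare that a random gluing contains no large one.

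\subsection{Proof}

The starting hypergraph is defined as follows.

\begin{construction}\label{construction}
Let $\cL\subseteq\cL^+$ be sets of lines. Let $\cM$ be a collection of disjoint pairs of points such that each line of $\cL^+$ contains exactly $t$ of the pairs and no other line contains any. The {\em blocks} are the pairs in $\cM$, together with the singletons $\{x\}$ for all points $x$ in no pair. For a line $\ell$, let $e(\ell)$ be the set of blocks that meet $\ell$. Let $H(\cL,\cM)$ be the hypergraph whose vertices are the blocks and whose edges are the sets $e(L)$ with $L\in\cL$.
\end{construction}

We have $|e(\ell)|=k$ if $\ell\in\cL^+$, and $|e(\ell)|=p+1>k$ otherwise. Any two of the sets $e(\ell)$ meet. The sets $e(L)$ with $L\in\cL^+$ are distinct, because another line meets at most one of the $t\geq2$ pairs contained in $L$.

We will choose $\cL$ and $\cM$ with four properties.

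\begin{itemize}
\item[(P1)] Every set of at most $2p$ points that meets all lines of $\cL$ is nearly blocking.
\item[(P2)] Let $\ell$ be a line, let $D\subseteq\ell$ have size $d$ with $1\leq d\leq p/10$, and let $W$ be a set of at most $2d$ points outside $\ell$. Then more than $10d$ lines of $\cL\setminus\{\ell\}$ meet $D$ and miss $W$.
\item[(P3)] No $J\subseteq\cM$ with $p/10\leq|J|\leq p$ is completable.
\item[(P4)] For every line $\ell$ and every $z\in\ell$, fewer than $10$ pairs of $\cM$ have one point in $\ell\setminus\{z\}$ and the other on a line of $\cL\setminus\{\ell\}$ through $z$.
\end{itemize}

To use them we need a weak form of a stability theorem of Sz\H{o}nyi and Weiner \cite{SW}, which builds on Blokhuis's polynomial argument for blocking sets \cite{B94}. We include a proof for completeness.

\begin{lemma}\label{lemma stability}
Every nearly blocking set $Q$ with $|Q|\leq1.1p$ has at least $0.99p$ points on one line.
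\end{lemma}

\begin{proof}
Each point is on $p+1$ lines, so $|Q|\geq(1-\eps)p$. Writing $n_\ell=|\ell\cap Q|$, we have
\[
\sum_{\ell:\,n_\ell\geq2}n_\ell\leq2\sum_{\ell:\,n_\ell\geq1}(n_\ell-1)=2\bigl(|Q|(p+1)-N+|U(Q)|\bigr)\leq0.21p^2.
\]
Hence some $z\in Q$ is on at most $p/4$ lines that contain another point of $Q$. Choose coordinates so that the line at infinity meets $Q$ only in $z$, and $z$ is the common point of the vertical lines. Let $(a_1,b_1),\dots,(a_n,b_n)$ be the other points of $Q$. Then $0.99p\leq n\leq1.1p$, and the $a_i$ take at most $p/4$ distinct values.

The polynomial $R(X,Y)=\prod_i(X+a_iY-b_i)$ vanishes at $(x,y)$ exactly when the line with slope $y$ and intercept $x$ meets $Q$. So $R$ is nonzero at no more than $\eps p^2$ elements of $\mathbb{F}_p^2$. Since $\binom{\lfloor p/100\rfloor+2}{2}>\eps p^2$, some nonzero polynomial $A(X,Y)$ of degree $\Delta\leq p/100$ vanishes at all of these. Now $RA$ vanishes on $\mathbb{F}_p^2$, and division by $X^p-X$ and $Y^p-Y$ gives
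\[
RA=(X^p-X)G_1+(Y^p-Y)G_2,\qquad \deg G_1,\deg G_2\leq n+\Delta-p\leq0.11p.
\]
Take the homogeneous parts of degree $n+\Delta$ and set $Y=1$. We obtain
\[
f(X):=A_0(X)\prod_{i=1}^n(X+a_i)=X^pg_1(X)+g_2(X),
\]
where $A_0\neq0$ has degree at most $\Delta$, and $g_1,g_2$ have degree at most $0.11p$. As $\deg f\geq n$, we have $g_1\neq0$.

In characteristic $p$ we have $f'g_1-fg_1'=g_2'g_1-g_2g_1'$. The left side is divisible by $(X+a)^{r-1}$ whenever $r\geq1$ of the $a_i$ equal $a$. It is therefore divisible by a polynomial of degree at least $n-p/4\geq0.74p$. The right side has degree at most $0.22p$, so both sides are zero. Thus $g_2/g_1$ has derivative zero. Its numerator and denominator have degree less than $p$, so it equals a constant $c\in\mathbb{F}_p$. It follows that $f=(X^p+c)g_1=(X+c)^pg_1$, and so at least $p-\Delta\geq0.99p$ of the $a_i$ equal $c$.
\end{proof}

We can now describe every completion of Construction \ref{construction}.

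\begin{lemma}\label{lemma completion}
Suppose that (P1)--(P4) hold. Add $k$-sets to $H(\cL,\cM)$ in any order, keeping the hypergraph intersecting, until no more can be added. Then the resulting hypergraph has exactly $|\cL^+|$ edges.
\end{lemma}

\begin{proof}
Let $K$ be a transversal of $H(\cL,\cM)$ with $|K|\leq k$. We claim that $K=e(\ell)$ for some $\ell\in\cL^+$.

Let $Q$ be the union of the blocks in $K$, and let $j$ of these blocks be pairs. The set $Q$ has at most $2p$ points and meets all lines of $\cL$, so it is nearly blocking by (P1). There are at most $p-j$ singletons in $K$, so the pairs in $K$ form a completable collection. By (P3) we have $j<p/10$, and hence $|Q|\leq1.1p$. Lemma \ref{lemma stability} gives a line $\ell$ such that $D=\ell\setminus Q$ has size $d\leq p/10$.

Suppose that $d\geq1$. At most $t$ blocks contain two points of $\ell$, so at least $p+1-d-t=k-d$ blocks of $K$ meet $\ell$. The union $W$ of the other blocks of $K$ therefore has at most $2d$ points. By (P2), some $z\in D$ is on more than $10$ lines of $\cL\setminus\{\ell\}$ that miss $W$. Each of these lines contains a point $y\in Q$, and $y\notin\ell$ because $z\notin Q$. Since $y\notin W$, the block of $y$ is a pair whose other point lies in $\ell\setminus\{z\}$. Different lines through $z$ give different pairs, which contradicts (P4).

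Thus $d=0$, which means that $e(\ell)\subseteq K$. Comparing sizes gives $\ell\in\cL^+$ and $K=e(\ell)$, as claimed.

Consequently every $k$-set that is ever added has the form $e(L)$ with $L\in\cL^+$. These sets are pairwise intersecting, so the process ends exactly when all of them are present.
\end{proof}

It remains to obtain the four properties. The table shows where this is done.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Property&Random choice&Established in\\
\hline
(P1), (P2)&the lines $\cL$&Lemma \ref{lemma lines}\\
\hline
(P3)&the pairs $\cM$&Lemmas \ref{lemma predictors} and \ref{lemma gluing}\\
\hline
(P4)&the pairs $\cM$&Lemma \ref{lemma gluing}\\
\hline
\end{tabular}
\end{center}

As in \cite{EL,K92}, the lines are chosen at random. Put $C_0=10/\eps$.

\begin{lemma}\label{lemma lines}
There is a set $\cL$ of lines satisfying (P1) and (P2) such that every point is on at most $2C_0\log p$ lines of $\cL$.
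\end{lemma}

\begin{proof}
Include each line independently with probability $\rho=C_0(\log p)/p$. By the Chernoff bound, a given point is on more than $2C_0\log p$ chosen lines with probability at most $p^{-C_0/4}=o(1/N)$.

There are at most $p^{5p}$ sets of at most $2p$ points. A set that is not nearly blocking meets all chosen lines with probability at most $\exp(-\rho\eps p^2)=p^{-10p}$. So (P1) fails with probability $o(1)$.

For each $d$ there are at most $p^{9d}$ triples $(\ell,D,W)$ as in (P2). For each triple, at least $d(p-2d)\geq dp/2$ lines other than $\ell$ meet $D$ and miss $W$. The expected number of these that are chosen is at least $(dC_0\log p)/2$. By the Chernoff bound, at most $10d$ are chosen with probability at most $p^{-C_0d/16}$. Summing over all triples and all $d\geq1$ shows that (P2) fails with probability $o(1)$.
\end{proof}

Next we show that if the pairs of a completable collection are revealed one at a time, then many of their points lie in small sets that are known in advance. Encoding a set by a short fingerprint in this way is in the spirit of Kleitman and Winston \cite{KW}.

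A {\em predictor} is a function $\Phi$ that assigns to every sequence of disjoint pairs of points, including the empty sequence, a set of at most $p\log^2p$ points.

\begin{lemma}\label{lemma predictors}
There is a family $\mathcal{P}$ of $e^{O(p)}$ predictors with the following property. For every ordering $\pi_1,\dots,\pi_j$ of a completable collection, some $\Phi\in\mathcal{P}$ satisfies
\[
\sum_{i=1}^j|\pi_i\cap\Phi(\pi_1,\dots,\pi_{i-1})|\geq j-\eta p.
\]
\end{lemma}

\begin{proof}
Put $T=\lceil p/\log p\rceil$ and $\kappa=(p+1)/N\leq1/p$. Given a set $Z$ of $T$ points, assign to each line the weight
\[
w(\ell)=1-\frac{(1-\eta)p}{T}\,|\ell\cap Z|.
\]
Each weight is at most $1$, and the total weight is $N-(1-\eta)p(p+1)\geq\eta p^2$. Since $\sum_\ell|\ell\cap Z|^2=T(p+T)$, we also have
\begin{equation}\label{equation squares}
\sum_\ell w(\ell)^2\leq N+\frac{p^2(p+T)}{T}\leq3p^2\log p.
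\end{equation}
For a set $U$ of lines, let $w(U)$ be its total weight, and let $d_U(x)$ be the total weight of the lines of $U$ through $x$. The average of $d_U(x)$ over all points is $\kappa w(U)$. Any two lines meet in one point, so $\sum_xd_U(x)^2=w(U)^2+p\sum_{\ell\in U}w(\ell)^2$. As $N\kappa^2\geq1$, it follows that
\begin{equation}\label{equation variance}
\sum_x\bigl(d_U(x)-\kappa w(U)\bigr)^2\leq3p^3\log p.
\end{equation}
Let $X(Z,U)$ consist of the points $x$ with $d_U(x)>\kappa w(U)+\eps p$, together with all points on lines of weight less than $-\eps p$. By \eqref{equation squares} and \eqref{equation variance}, $|X(Z,U)|=O(p\log p)$.

We define one predictor for each sequence $Z_1,\dots,Z_r$ of $T$-sets with $0\leq r\leq1/\eps$. Given $\pi_1,\pi_2,\dots$, start with $R_i^1=\pi_i$. In round $s=1,\dots,r$, put
\[
X_i^s=X\bigl(Z_s,U(R_1^s\cup\dots\cup R_{i-1}^s)\bigr)\qquad\text{and}\qquad R_i^{s+1}=R_i^s\setminus X_i^s
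\]
for every $i$. By induction on $s$, the set $X_i^s$ is determined by $Z_1,\dots,Z_s$ and $\pi_1,\dots,\pi_{i-1}$. So we may define $\Phi(\pi_1,\dots,\pi_{i-1})=\bigcup_sX_i^s$, a set of $O(p\log p)$ points. The number of these predictors is at most $(1+1/\eps)N^{T/\eps}=e^{O(p)}$.

Now let $\pi_1,\dots,\pi_j$ be completable. We choose $Z_1,Z_2,\dots$ in turn, and stop once at least $j-\eta p$ points have been deleted from the pairs. Each deleted point contributes to the sum in the lemma. It is enough to show that, as long as we have not stopped, we can make the next round delete at least $\eps p$ points, since then we stop within $1/\eps$ rounds.

Write $R_i$ for the current sets and $R$ for their union. Fewer than $j-\eta p$ points have been deleted. Adding them to the at most $p-j$ points that complete the collection gives a set $B$ with $|B|\leq(1-\eta)p$ such that $R\cup B$ is nearly blocking. For the next round, let $Z$ consist of $T$ points that lie on the largest numbers of lines of $U(R)$. Since $T\leq(1-\eta)p$, the number of lines of $U(R)$ meeting $B$ is at most $\frac{(1-\eta)p}{T}\sum_{\ell\in U(R)}|\ell\cap Z|$. Therefore
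\begin{equation}\label{equation end}
w(U(R))\leq|U(R\cup B)|\leq\eps p^2.
\end{equation}

Let $U_i=U(R_1\cup\dots\cup R_i)$ and $F_i=w(U_i)$, so that $F_0\geq\eta p^2$. Call $i$ {\em exceptional} if $R_i$ meets $X(Z,U_{i-1})$. At most $2p+1$ lines meet $R_i$, so we always have $F_i\geq F_{i-1}-3p$. If $i$ is not exceptional and $F_{i-1}\geq0$, then
\[
F_i\geq F_{i-1}-2(\kappa F_{i-1}+\eps p)-\eps p\geq(1-2/p)F_{i-1}-3\eps p.
\]
Here the separate term $\eps p$ accounts for the line through both points of $R_i$, which may have been counted twice and has weight at least $-\eps p$.

Suppose that fewer than $\eps p$ indices are exceptional. The additive losses in these inequalities then total at most $6\eps p^2$. By induction, every $F_i$ with $i\leq j\leq p$ is positive and satisfies
\[
F_i\geq(1-2/p)^i\eta p^2-6\eps p^2\geq(\eta/8-6\eps)p^2>\eps p^2.
\]
For $i=j$ this contradicts \eqref{equation end}. So at least $\eps p$ indices are exceptional, and each of them loses a point in this round.
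\end{proof}

We are ready to choose the pairs.

\begin{lemma}\label{lemma gluing}
Let $\cL$ be as in Lemma \ref{lemma lines}, and let $\cL^+\supseteq\cL$ be a set of lines with at most $p^{0.02}$ lines through any point. Then there is a collection $\cM$ as in Construction \ref{construction} that satisfies (P3) and (P4).
\end{lemma}

\begin{proof}
Let $h=\lfloor p^{0.98}\rfloor$. Any $r$ lines of $\cL^+$ cover at least $r(p+1)/p^{0.02}\geq rh$ points. By Hall's theorem there are disjoint sets $P_L\subseteq L$ of size $h$, one for each $L\in\cL^+$. Call a pair of points a {\em candidate} if it lies inside some $P_L$.

Form $\cM$ by choosing $t$ disjoint pairs uniformly at random in each $P_L$, independently for different $L$. Given $r\leq t$ disjoint pairs in $P_L$, the probability that all are chosen is
\[
\frac{2^r\,t(t-1)\cdots(t-r+1)}{h(h-1)\cdots(h-2r+1)}\leq\sigma^r,\qquad\text{where }\sigma:=\frac{8t}{h^2}\leq p^{-1.43+o(1)}.
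\]
Hence any $r$ distinct candidates all belong to $\cM$ with probability at most $\sigma^r$.

For (P4), fix $z\in\ell$. Let $x\in\ell\setminus\{z\}$, and let $L'\in\cL\setminus\{\ell\}$ pass through $z$. The point $x$ belongs to at most one $P_L$, and then $L\neq L'$ because $x\notin L'$. So at most one candidate joins $x$ to a point of $L'$. This leaves at most $2C_0p\log p$ candidates to consider, and the probability that $10$ of them are chosen is at most $(2C_0\sigma p\log p)^{10}\leq p^{-4}$. There are $O(p^3)$ choices of $(z,\ell)$, so (P4) fails with probability $o(1)$.

For (P3), fix $j$ with $p/10\leq j\leq p$. Call a collection $J$ of $j$ disjoint candidates {\em dangerous} if it is completable and has at most $t$ pairs in each $P_L$. We will count the dangerous collections. Given an ordering $\pi_1,\dots,\pi_j$ of $J$ and a predictor $\Phi\in\mathcal{P}$, write $X_i=\Phi(\pi_1,\dots,\pi_{i-1})$. Call $i$ {\em heavy} if the set $P_L$ containing $\pi_i$ has more than $p^{0.58}$ points in $X_i$.

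We first show that most orderings have few heavy indices. Fix a dangerous $J$ and a predictor $\Phi$. Once $\pi_1,\dots,\pi_{i-1}$ are known, at most $p^{0.42}\log^2p$ of the disjoint sets $P_L$ have more than $p^{0.58}$ points in $X_i$. These sets contain at most $tp^{0.42}\log^2p\leq p^{0.96}$ pairs of $J$. Thus for a set $I$ of $\lceil\eta p\rceil$ indices, the proportion of orderings in which every $i\in I$ is heavy is at most
\[
\prod_{i\in I}\frac{p^{0.96}}{j-i+1}\leq\frac{p^{0.96|I|}}{|I|!}=e^{-\Omega(p\log p)}.
\]
There are only $e^{O(p)}$ choices of $I$ and $\Phi$. So at least $j!/2$ orderings of $J$ have at most $\eta p$ heavy indices for every $\Phi\in\mathcal{P}$.

Take such an ordering, and take the predictor given for it by Lemma \ref{lemma predictors}. Put $c_i=0$ if $i$ is heavy, and $c_i=|\pi_i\cap X_i|$ otherwise. Then $\sum_ic_i\geq j-3\eta p$. Given $\Phi$, the value $c_i$, and the earlier pairs, the number of candidates that could be $\pi_i$ is at most
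\[
Nh\ \text{ if }c_i=0,\qquad|X_i|\,h\ \text{ if }c_i=1,\qquad|X_i|\,p^{0.58}\ \text{ if }c_i=2.
\]
In each case this is at most $p^{2.98-0.7c_i+o(1)}$. There are $e^{O(p)}$ choices of $\Phi$ and $(c_1,\dots,c_j)$, and $j!=p^{j+o(p)}$. Hence the number of dangerous collections is at most
\[
\frac{2}{j!}\,p^{2.98j-0.7(j-3\eta p)+o(p)}=p^{1.28j+2.1\eta p+o(p)}.
\]
Each lies in $\cM$ with probability at most $\sigma^j$. The probability that $\cM$ contains one is therefore at most
\[
p^{-0.15j+2.1\eta p+o(p)}\leq p^{-0.01p}.
\]
Every completable $J\subseteq\cM$ of size $j$ is dangerous. Summing over $j$ shows that (P3) fails with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Let $C=3C_0$ and take $\cL$ from Lemma \ref{lemma lines}. Counting incidences gives
\[
|\cL|\leq\frac{2C_0N\log p}{p+1}\leq Ck\log k\leq m.
\]
Consider the lines $y=sx+s^2+c$ with $s\in\mathbb{F}_p$ and $c\in\{1,\dots,\lceil m/p\rceil\}$. There are at least $m$ of them, and for each $c$ no point is on more than two. Add lines from this list to $\cL$ until we have a set $\cL^+$ of exactly $m$ lines. Since $m\leq p^{1.01}$, every point is on at most $2C_0\log p+2\lceil p^{0.01}\rceil\leq p^{0.02}$ lines of $\cL^+$.

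Take $\cM$ from Lemma \ref{lemma gluing}. Then (P1)--(P4) hold, and by Lemma \ref{lemma completion} the hypergraph $H(\cL,\cM)$ extends to a maximal intersecting $k$-uniform hypergraph with exactly $m$ edges.
\end{proof}

\section{Saturation for larger matchings}\label{section matchings}

Theorem \ref{theorem main} also determines the exponent of $k$ in the saturation number of every fixed matching.

\begin{theorem}
Let $s\geq2$, and let $n$ be sufficiently large in terms of $k$ and $s$. Then
\[
k\leq\sat_k(n,M_s)\leq(s-1)\,m(k)=O(sk\log k).
\]
\end{theorem}

\begin{proof}
For the upper bound, take $s-1$ disjoint copies of a maximal intersecting hypergraph with $m(k)$ edges, and add isolated vertices. This hypergraph has no $M_s$. A $k$-set that is not an edge misses some edge in each copy, so adding it creates an $M_s$.

For the lower bound, suppose that a hypergraph has fewer than $k$ edges. Choose one vertex from each edge, and extend the chosen set to a $k$-set using isolated vertices. This set is not an edge, and it meets every edge. Adding it creates no new $M_s$, so the hypergraph is not saturated.
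\end{proof}

For $s=2$ the remaining gap is between $3k$ and $O(k\log k)$. The logarithm enters through the union bounds of Lemma \ref{lemma lines}. In the Erd\H{o}s--Lov\'asz problem Kahn \cite{K94} removed the corresponding factor by a different construction. Maximality is more demanding, since transversals of size exactly $k$ must be controlled as well.

\begin{question}
Is $m(k)=O(k)$?
\end{question}

\end{document}
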